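# When is the homotopy theory of type theories a model category?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapulkin and Lumsdaine constructed left semi-model structures on the categories of models of Martin-Löf type theory with Id, 1, Σ and, optionally, extensional Π-types. They left open whether these are Quillen model structures. We show that their weak equivalences and fibrations define a Quillen model structure on the (Id, 1, Σ)-models whose Σ-former is injective. This reflective subcategory contains all cofibrant models and presents the same homotopy theory. We also show that neither original structure is a model structure, and that with Π-types injectivity of the type formers does not help.

## 1. Introduction

Write $\mathrm{Mod}=\mathrm{CxlCat}_{\mathsf{Id},1,\Sigma}$ and $\mathrm{Mod}_\Pi=\mathrm{CxlCat}_{\mathsf{Id},1,\Sigma,\Pi_{\mathrm{ext}}}$. Their objects are called *models*.

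### Previous results

Kapulkin and Lumsdaine [KL1] proved that both categories carry left semi-model structures. The axioms relating trivial cofibrations to fibrations are established only for maps with cofibrant domain. Up to retracts, the cofibrant models are the theories presented without any additional judgemental equations. They left open whether this restriction is necessary [KL1, §6.3], and whether their model of span-equivalences $\mathbf C^{\mathrm{Eqv}}$ always admits a reflexivity map $\mathbf C\to\mathbf C^{\mathrm{Eqv}}$ [KL1, §5.2].

Isaev [Is] obtained full model structures for theories with an interval type, and left the case of identity types open. Bocquet [Bo] proved a syntactic counterpart of the semi-model structure for many further type formers. General results connect any combinatorial semi-model category to a model category by Quillen equivalences [BW, BH], but they change the underlying category. The internal language conjectures of [KL1] are treated in [KS, NU, Ch, Pe, Mar]; those results identify the ∞-categorical localizations. To my knowledge, the two questions above have remained open.

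### New results

Call a model **Σ-injective** if $\Sigma(A,B)=\Sigma(A',B')$ implies $A=A'$ and $B=B'$, in every context. Let $\mathrm{Mod}^{\mathrm{inj}}\subset\mathrm{Mod}$ be the full subcategory of these models. This is a mild condition: every model is covered by a Σ-injective one with the same terms and the same equations between terms (Lemma 2.1).

**Theorem A.** *The subcategory $\mathrm{Mod}^{\mathrm{inj}}$ is reflective. It carries a right proper combinatorial Quillen model structure whose weak equivalences, fibrations and cofibrant objects are those of Kapulkin and Lumsdaine. The inclusion $\mathrm{Mod}^{\mathrm{inj}}\to\mathrm{Mod}$ induces an equivalence of ∞-categorical localizations.*

**Theorem B.** *In each of $\mathrm{Mod}$ and $\mathrm{Mod}_\Pi$ there is a model $\mathbf C$ such that:*

1. *some pushout $\mathbf C\to\mathbf D$ of a generating anodyne map is not a weak equivalence;*
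2. *the diagonal of $\mathbf C$ does not factor as a weak equivalence followed by a fibration.*

*In $\mathrm{Mod}_\Pi$, one can choose $\mathbf C$ with all type formers injective.*

Thus neither semi-model structure is a model structure. The hypothesis of Theorem A cannot be dropped, and its analogue with Π-types is false. The two models also have no reflexivity map into $\mathbf C^{\mathrm{Eqv}}$, since by [KL1, §6.1] such a map would give a factorization as in (2).

To prove Theorem A, we interpret an arbitrary Σ-injective model *strictly* in Kan complexes (§§3–4), and then use the interval there (§5). Theorem B is proved in §6. We work classically, with choice.

## 2. Preliminaries

We use the logical structures of [KL2, §2.1], in which eliminators allow a telescope of parameters. Models are small, and morphisms preserve all structure strictly.

The empty context is $\diamond$. A *point* of a context $\Xi$ is a map $\diamond\to\Xi$, and $\Xi$ is *inhabited* if it has a point. We identify closed types with contexts of length one. For an object $\Gamma$ of a category with attributes $\mathbf C$, the *slice* $\mathbf C/\!/\Gamma$ is the contextual category of telescopes over $\Gamma$. The slice over the terminal object is the *core*.

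A morphism $F:\mathbf C\to\mathbf D$ is a *weak equivalence* if types over each $F\Gamma$ lift up to equivalence, and terms of each $FA$ lift up to propositional equality. *Trivial fibrations* and *fibrations* are defined by right lifting against sets $I$ and $J$, respectively. A map in $I$ freely adjoins a type or a term. A map in $J$ freely adjoins a type with an equivalence to a given type, or a term with a path from a given term. All these maps have cofibrant domain and codomain. A map is *anodyne* if it lifts against all fibrations.

We use the following results of [KL1].

* **(K1)** Each model is a fibration category, whose homotopy category consists of contexts and homotopy classes of maps. Morphisms are exact. A morphism $F$ is a weak equivalence iff $\operatorname{Ho}F$ is an equivalence. In particular, weak equivalences satisfy 2-out-of-3 and are closed under retracts. (2.13, 2.14, 3.3, 3.4.)
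* **(K2)** Every model is fibrant. The trivial fibrations are the fibrations that are weak equivalences. (3.13, 3.14.)
* **(K3)** A weak equivalence induces weak equivalences on slices. Substitution along an equivalence of contexts is a weak equivalence between slices. (3.5, 4.6.)
* **(K4)** A morphism $F$ is a fibration if every path starting at $Fa$ lifts to a path starting at $a$, and every equivalence of types $A'\to FA$ lifts to an equivalence into $A$. (4.15, 4.16.)

**The type formers.** Each former takes an input telescope $\tau$ and produces a telescope $\tau^+$ with a map $c_\tau:\tau\to\tau^+$, over the ambient context:

| $\tau$ | $\tau^+$ | $c_\tau$ |
|---|---|---|
| $()$ | $(\mathbf 1)$ | $\star$ |
| $(A,B)$ | $(\Sigma(A,B))$ | $\mathsf{pair}$ |
| $(A)$ | $(A,A,\mathsf{Id}_A)$ | $\mathsf{refl}$ |

The input of the eliminator is a tuple $(\tau,\Theta,P,d)$. Here $\Theta$ is a telescope over $\tau^+$, $P$ is a type over $\tau^+.\Theta$, and $d$ is a section of $P$ along $c_\tau.\Theta:\tau.c_\tau^*\Theta\to\tau^+.\Theta$. The output is a section of $P$ extending $d$.

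The maps $c_\tau$ and $c_\tau.\Theta$ are equivalences, and $c_\tau$ is a split monomorphism. In particular, every telescope is a retract of, and equivalent to, its iterated Σ-type.

**Lemma 2.1.** *Every model $\mathbf M$ admits a fully faithful trivial fibration $\mathbf M^{f}\to\mathbf M$ from a model whose type formers are injective. Hence cofibrant models are Σ-injective.*

*Proof.* Define formal types over the contexts of $\mathbf M$ inductively, together with their values in $\mathbf M$. They are:

* atoms $\langle A\rangle$, for types $A$ of $\mathbf M$;
* formal expressions $\mathbf 1$, $\Sigma(e,e')$ and $\mathsf{Id}(e,a,b)$, and $\Pi(e,e')$ if Π is present.

Substitution acts structurally. Context extension, terms and operations on terms are those of the values. Let $\mathbf M^f$ be the core of this category with attributes. Evaluation is surjective on types and bijective on terms of a given type, which proves the first claim. A cofibrant $\mathbf M$ is a retract of $\mathbf M^f$. ∎

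**Adjoining constants.** For a closed type $A$, weakening $\mathbf E\to\mathbf E/\!/A$ freely adjoins a closed term of $A$, namely the variable. Indeed, a morphism $F$ and a term $a$ of $FA$ determine the extension $a^*\circ(F/\!/A)$. It is unique because everything over $A$ is obtained from its weakening by substituting the variable.

The free extension $\mathbf E[x_i:A_i]$ by any family of closed terms is therefore a filtered colimit of iterated slices. It is Σ-injective if $\mathbf E$ is. Weak equivalences are closed under filtered colimits, since their definition is finitary. So (K3) gives:

* **(C1)** If all $A_i$ are contractible, then $\mathbf E\to\mathbf E[x_i:A_i]$ is a weak equivalence.
* **(C2)** A weak equivalence $F:\mathbf E\to\mathbf E'$ induces a weak equivalence $\mathbf E[x_i:A_i]\to\mathbf E'[x_i:FA_i]$.

## 3. Simplicial resolutions with generic points

Let $\mathbf E_\bullet$ be a simplicial object of $\mathrm{Mod}$. Its closed types and closed terms form simplicial sets, with a projection $q:\widetilde T\to T$. Given $A:X\to T$, a *section of $A$* over a subcomplex $K\subset X$ is a lift of $A|_K$ along $q$.

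**Proposition 3.1.** *For every Σ-injective model $\mathbf E$ there are a simplicial object $\mathbf E_\bullet$ of $\mathrm{Mod}^{\mathrm{inj}}$ and a morphism $\mathbf E\to\mathbf E_0$ with the following properties.*

* **(R0)** *The morphism $\mathbf E\to\mathbf E_0$ reflects inhabitation of contexts.*
* **(R1)** *Every simplicial operator $\mathbf E_n\to\mathbf E_m$ is a weak equivalence.*
* **(R2)** *If $S\in T_n$ is contractible, every section of $S$ over $\partial\Delta^n$ extends to $\Delta^n$.*
* **(R3)** *Let $\Xi$ be an inhabited context of $\mathbf E_n$.*
  * *(a) Two maps $\Xi\to\Gamma$ that agree on all points are equal.*
  * *(b) If $B\ne B'$ are types over $\Xi$, there is a point $a$ with $a^*B\neq a^*B'$ such that, if $a^*B$ and $a^*B'$ are both Σ-types, so are $B$ and $B'$.*
* **(R4)** *Regard $\mathbf E_\bullet$ as a many-sorted first-order structure, with sorts indexed by simplicial degrees and context lengths. If a definable set is the union of an increasing sequence of definable sets, it equals one of them. Parameters are allowed.*

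*Proof.* We construct simplicial models $\mathbf E^0_\bullet\to\mathbf E^1_\bullet\to\cdots$, with $\mathbf E^0_\bullet$ constant at $\mathbf E$.

At stage $s$, consider all triples $\kappa=(S,K,\sigma)$ where $S$ is a contractible closed type of some $\mathbf E^s_n$, $K$ is $\emptyset$ or $\partial\Delta^n$, and $\sigma$ is a section of $S$ over $K$. Obtain $\mathbf E^{s+1}_m$ from $\mathbf E^s_m$ by adjoining:

* for each inhabited closed type $A$ of $\mathbf E^s_0$, a constant $x_A$ whose type is the image of $A$ in degree $m$;
* for each $\kappa$ and each $m$-simplex $\alpha$ of $\Delta^n$ outside $K$, a constant $y_{\kappa,\alpha}:\alpha^*S$.

A simplicial operator $\beta$ sends $x_A$ to $x_A$. It sends $y_{\kappa,\alpha}$ to $y_{\kappa,\alpha\beta}$ if $\alpha\beta\notin K$, and to $\sigma(\alpha\beta)$ otherwise. This defines $\mathbf E^{s+1}_\bullet$. Let $\mathbf E_\bullet$ be the colimit.

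Every new constant has a type that was already inhabited. Hence any morphism out of $\mathbf E^s_n$ extends to $\mathbf E^{s+1}_n$, and we may prescribe well-typed values for any of the new constants. In particular $\mathbf E^s_n\to\mathbf E_n$ has a retraction, which gives (R0).

By induction, $\mathbf E_0^s\to\mathbf E^s_m$ is a weak equivalence: use (C2) for the $x_A$ and (C1) for the $y_{\kappa,\alpha}$. By 2-out-of-3, (R1) holds at every stage, and so in the colimit. Property (R2) holds by construction.

For (R3) we may assume that $\Xi$ is a single type $A$, since both assertions pass to retracts. Choose $s$ such that the given data, and a term of $A$, lie in $\mathbf E^s_n$. By (R1) there is an equivalence $f:A\to A_0$, where $A_0$ comes from an inhabited closed type of $\mathbf E^s_0$. The closed type
$$S=\Sigma(z:A)\,\mathsf{Id}(fz,x_{A_0})$$
of $\mathbf E^{s+1}_n$ is contractible. Let $y:S$ be the constant adjoined for $K=\emptyset$ and $\alpha=\mathrm{id}$, and put $a=\mathsf{fst}(y)$.

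Let $v:A$ be the variable of $\mathbf E^s_n/\!/A$. Extend weakening to a morphism
$$\rho:\mathbf E_n\to\mathbf E^s_n/\!/A,\qquad \rho(x_{A_0})=fv,\quad \rho(y)=(v,\mathsf{refl}).$$
Then $\rho(a)=v$. So $\rho$ recovers each given map $t$ from $ta$, and each given type $B$ from $a^*B$. Since $\rho$ preserves Σ-types, (R3) follows.

Finally, replace $\mathbf E_\bullet$ by its sortwise ultrapower along a nonprincipal ultrafilter on $\mathbb N$. The axioms for a simplicial Σ-injective model, and properties (R0)–(R3), are expressed by families of first-order statements. They persist by Łoś's theorem. The language is countable, so the ultrapower is $\aleph_1$-saturated [CK, Theorem 6.1.1]. This gives (R4). ∎

Fix such an $\mathbf E_\bullet$ until the end of §4. For a context $\Xi$ of $\mathbf E_n$, define a simplicial set $|\Xi|$ over $\Delta^n$ by
$$|\Xi|_m=\{(\alpha,a)\mid \alpha:[m]\to[n],\ a\text{ a point of }\alpha^*\Xi\}.$$
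This is functorial in $\Xi$, and it turns simplicial operators into pullbacks. By (R1), $|\Xi|$ is nonempty iff $\Xi$ is inhabited. For a type $B$ over $\Xi$, the map $|\Xi.B|\to|\Xi|$ is the pullback of $q$ along
$$\chi_B:|\Xi|\to T,\qquad(\alpha,a)\mapsto a^*\alpha^*B.$$

**Lemma 3.2.** *The map $q$ is a Kan fibration, and $|-|$ sends equivalences to weak homotopy equivalences.*

*Proof.* By (R2), sections of a family of contractible types extend along every monomorphism. This gives a homotopy extension property:

> Let $s$ be a section of $A:X\to T$, and let $t$ be a section over $K\subset X$. If $\mathsf{Id}(s,t)$ has a section $e$ over $K$, then $t$ extends to $X$.

To see this, extend the section $(t,e)$ of the contractible family $\Sigma(z:A)\,\mathsf{Id}(s,z)$, and take its first component.

Let $\mathcal G$ be the class of monomorphisms that lift against $q$. Vertex inclusions $\Delta^0\to\Delta^n$ lie in $\mathcal G$, by weak term lifting (R1) and homotopy extension.

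Suppose $K\subset K'\subset X$, with $K\to K'$ and $K\to X$ in $\mathcal G$. Then $K'\to X$ is in $\mathcal G$. Indeed, given a section $t$ over $K'$, extend $t|_K$ to a section $s$ over $X$. The section $\mathsf{refl}$ of $\mathsf{Id}(s,t)$ over $K$ extends to $K'$. Homotopy extension now applies.

We conclude by the usual cancellation argument (cf. [JT]). The horn $\Lambda^n_k$ is a cone with apex $k$, so it is obtained from $\{k\}$ by filling horns of dimension less than $n$. By induction on $n$, the map $\{k\}\to\Lambda^n_k$ lies in $\mathcal G$. By cancellation, so does $\Lambda^n_k\to\Delta^n$.

Now let $\Gamma.\Theta\to\Gamma$ be an acyclic projection, and let $S$ be the iterated Σ-type of $\Theta$. All values of $\chi_S$ are contractible, so $|\Gamma.S|\to|\Gamma|$ is a trivial Kan fibration. So is its retract $|\Gamma.\Theta|\to|\Gamma|$. Ken Brown's lemma finishes the proof. ∎

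## 4. A strict interpretation in Kan complexes

We want a universe of Kan fibrations whose logical structure extends that of $\mathbf E_\bullet$. There is an obstacle. If $A$ is uninhabited, a family $B$ over $A$ is invisible in $|A|$, although $\Sigma(A,B)$ depends on $B$. We must therefore identify some types. Σ-injectivity lets us do this without identifying inhabited ones.

### 4.1. Identifying uninhabited types

For types $B,B'$ over a context $\Xi$ of $\mathbf E_n$, define relations $\approx_k$ as follows.

* $B\approx_0B'$ if $B=B'$ or $\Xi$ is uninhabited.
* $B\approx_{k+1}B'$ if $B\approx_0B'$, or if $B=\Sigma(A,G)$ and $B'=\Sigma(A',G')$ satisfy the following condition.

> $(*_k)$ $A\approx_kA'$, and either $\Xi.A$ and $\Xi.A'$ are both uninhabited, or $A=A'$ and $G\approx_kG'$.

These relations increase with $k$, and each is first-order definable. Let $\approx$ be their union. By Σ-injectivity,
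$$\Sigma(A,G)\approx_{k+1}\Sigma(A',G')\iff(*_k).\tag{1}$$

**Lemma 4.1.**

1. *Each $\approx_k$ is an equivalence relation, preserved by substitution and by simplicial operators.*
2. *If $B\approx B'$ and $\Xi.B$ is inhabited, then $B=B'$.*
3. *If $a^*B\approx a^*B'$ for every point $a$ of $\Xi$, then $B\approx B'$.*

*Proof.* (1) Use induction on $k$. Reflexivity and symmetry are clear. Preservation holds because a context mapping to an uninhabited context is uninhabited, and simplicial operators reflect inhabitation.

For transitivity, the only nontrivial case is
$$\Sigma(A,G)\approx_{k+1}\Sigma(A',G')\approx_{k+1}\Sigma(A'',G'').$$
By equation (1), $A\approx_kA'\approx_kA''$. If $\Xi.A'$ is uninhabited, so are $\Xi.A$ and $\Xi.A''$. Otherwise $A=A'=A''$ and $G\approx_kG'\approx_kG''$. In both cases the induction hypothesis applies.

(2) Use induction on $k$. The case $k=0$ is clear. In the Σ-case, $\Xi.A.G$ is inhabited. So $(*_k)$ gives $A=A'$ and $G\approx_kG'$, and then $G=G'$.

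(3) By (R4), a single $k$ satisfies $a^*B\approx_ka^*B'$ for all $a$. We show by induction on $k$ that this implies $B\approx_kB'$.

We may assume that $\Xi$ is inhabited and $B\neq B'$. At the point given by (R3b), the two types are distinct but related. Hence $k>0$, and we can write $B=\Sigma(A,G)$ and $B'=\Sigma(A',G')$. By equation (1) and induction, $A\approx_{k-1}A'$.

If $\Xi.A$ and $\Xi.A'$ are uninhabited, we are done. Otherwise $A=A'$ by part (2). Let $(a,b)$ be any point of $\Xi.A$. Since $a^*A$ is inhabited, equation (1) gives $a^*G\approx_{k-1}a^*G'$ over $a^*A$. Substituting $b$ shows that $G$ and $G'$ are related at $(a,b)$. By induction, $G\approx_{k-1}G'$. ∎

Put $L=T/{\approx}$. By (R1), the inhabited types form a union of components of $T$. By Lemma 4.1(2), they map isomorphically onto a union of components of $L$, whose preimage contains no other types. Thus $\widetilde T\to L$ is a Kan fibration, and its pullback to $T$ is $q$.

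### 4.2. The universe

Choose an infinite cardinal $\mu$ bounding the size of $\mathbf E_\bullet$. Call a simplicial map *small* if each simplex has at most $\mu$ preimages.

Let the $n$-simplices of $U_0$ be those presheaves on $\Delta/[n]$ whose values are subsets of $\mu$ and whose associated map to $\Delta^n$ is a Kan fibration. Then $U_0$ has at most $2^\mu$ simplices, and it carries a tautological small Kan fibration.

Form $\Lambda\supset L$ by attaching, successively for $n=0,1,\dots$, exactly $2^\mu$ new $n$-simplices along every map from $\partial\Delta^n$. This is a contractible Kan complex of size $2^\mu$. Put $U=U_0\times\Lambda$, and pull the tautological fibration back to $U$. We have the usual realignment property:

> **(U)** If $Y\subset X$ and $Q\to X$ is a small Kan fibration, then every presentation of $Q|_Y$ as a pullback along a map $Y\to U$ extends to such a presentation of $Q$.

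For $U_0$, choose a bijection with a subset of $\mu$ for the fibre over each simplex outside $Y$. The $\Lambda$-component extends because $\Lambda$ is a contractible Kan complex, and any extension of it will do.

Let $\mathcal S$ be the category with attributes whose objects are simplicial sets and whose types over $X$ are maps $X\to U$. A classifying map for $\widetilde T\to L$, together with the inclusion $L\subset\Lambda$, gives a monomorphism $L\to U$. For a type $B$ over a context $\Xi$ of $\mathbf E_n$, write $[B]$ for the composite
$$|\Xi|\xrightarrow{\chi_B}T\to L\to U.$$
There is a canonical isomorphism $|\Xi|.[B]\cong|\Xi.B|$. Iterating, $\Xi$ gives a telescope $[\Xi]$ over $\Delta^n$ with total space $|\Xi|$.

**Lemma 4.2.** *The following hold in each $\mathbf E_n$.*

1. *If $[\Xi]=[\Xi']$ and $\Xi$ is inhabited, then $\Xi=\Xi'$.*
2. *For contexts $(A,B)$ and $(A',B')$, we have $[(A,B)]=[(A',B')]$ iff $[\Sigma(A,B)]=[\Sigma(A',B')]$.*

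*Proof.* By Lemma 4.1(1) and (3), two types over the same context satisfy $[B]=[B']$ iff $B\approx B'$. Part (1) follows from Lemma 4.1(2), by induction on length. In part (2), both sides say that $A\approx A'$ and that either both are uninhabited, or $A=A'$ and $B\approx B'$. ∎

### 4.3. The logical structure

We use Voevodsky's equivalence extension theorem in its explicit form [KL3, proof of Theorem 3.4.1]:

> **(EE)** Let $i:Y\to X$ be a monomorphism. Let $Q\to X$ and $Q_0\to Y$ be Kan fibrations, and let $w:Q_0\to i^*Q$ be a weak equivalence over $Y$. Then $Q'=Q\times_{i_*i^*Q}i_*Q_0$ is a Kan fibration over $X$, and $Q'\to Q$ is a weak equivalence restricting to $w$.

If $Q$ and $Q_0$ are small, so is $Q'$, because a simplex of $i_*Q_0$ is a section over a finite complex.

**Lemma 4.3.** *Let $Y\subset X$, and let $Q\to X$ and $Q_0\to Y$ be small Kan fibrations. Let $c:Z\to Q$ be a map over $X$, and $c_0:Z|_Y\to Q_0$ a map over $Y$. Suppose that $c$, $c|_Y$ and $c_0$ are trivial cofibrations. Then $c_0$ extends to a trivial cofibration $Z\to Q'$ over $X$, where $Q'\to X$ is a small Kan fibration extending $Q_0$.*

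*Proof.* By lifting, choose $w:Q_0\to Q|_Y$ over $Y$ with $wc_0=c|_Y$. It is a weak equivalence. Form $Q'$ as in (EE). The maps $c$ and $c_0$ induce a map $Z\to Q'$ whose composite with $Q'\to Q$ is $c$. It is therefore a monomorphism and a weak equivalence. ∎

**Proposition 4.4.** *The category with attributes $\mathcal S$ has a Σ-injective $(\mathsf{Id},1,\Sigma)$-structure in which all $c_\tau$ are trivial cofibrations. For this structure there is a morphism of models $F:\mathbf E\to\mathcal S/\!/\Delta^0$ that reflects inhabitation of contexts.*

*Proof.* For each rule, let $N$ be the simplicial set whose $n$-simplices are the inputs of that rule in $\mathcal S$ over $\Delta^n$. Inputs over any $X$ correspond to maps $X\to N$. So an output for the universal input over $N$ defines an operation that is stable under substitution.

Each closed input in $\mathbf E_n$ gives an $n$-simplex of $N$, by applying $[-]$ to types and $|-|$ to maps. These simplices form a subcomplex $N^\circ$. For each rule we check that the output prescribed by $\mathbf E_n$ depends only on the simplex of $N^\circ$. The prescribed outputs commute with simplicial operators, so they then glue to an output over $N^\circ$. Finally we extend this output to $N$.

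*Formation and introduction.* The prescribed output on $[\tau]$ is $([\tau^+],|c_\tau|)$.

If $\tau$ is inhabited, then $[\tau]$ determines $\tau$, by Lemma 4.2(1). If not, then $|\tau|$ and $|\tau^+|$ are empty, so $|c_\tau|$ is unique. In that case $[\mathsf{Id}_A]$ is the unique type over the empty simplicial set, and $[\Sigma(A,B)]$ is determined by Lemma 4.2(2).

We obtain an output over $N^\circ$. Its introduction map is a monomorphism between Kan fibrations over $N^\circ$, and it is a weak equivalence on fibres by Lemma 3.2. So it is a trivial cofibration.

For the unit type, $N^\circ=N=\Delta^0$. For the other formers, extend using Lemma 4.3 and (U), with the following data.

* For Σ: $X=N$, $Y=N^\circ$ and $Z=Q=N.A.B$.
* For Id: $X=N.A.A$, $Y=N^\circ.A.A$ and $Z=N.A$, with $Q$ the fibred path space of $N.A\to N$.

The resulting introduction maps are trivial cofibrations between Kan fibrations over $N$. They remain so after every base change.

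*Injectivity of Σ.* The $\Lambda$-component of $\Sigma:N\to U$ can be any extension of its prescribed part $N^\circ\to L$. That part is injective by Lemma 4.2(2). Moreover $N$ has at most $(2^\mu)^\mu=2^\mu$ simplices. By induction on dimension, send the nondegenerate simplices outside $N^\circ$ to distinct newly attached simplices of $\Lambda$ with the required boundaries. The resulting map is a monomorphism. Hence $\mathcal S$ is Σ-injective.

*Elimination.* Let $(\tau,\Theta,P,d)$ be a closed input in $\mathbf E_n$. If $\tau^+.\Theta$ is uninhabited, the prescribed output is the unique section over the empty simplicial set.

Otherwise $\tau$ and $\tau.c_\tau^*\Theta$ are inhabited. So is $\tau^+.\Theta.P$, by the eliminator of $\mathbf E_n$. The simplex of $N^\circ$ then determines $\tau$, $\Theta$ and $P$ by Lemma 4.2(1), and it determines $d$ by (R3a). So the prescribed output is well defined.

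For the universal input, put $Z=N.\tau^+.\Theta$ and $Z_0=N.\tau.c_\tau^*\Theta$. Both $Z_0\to Z$ and its restriction over $N^\circ$ are trivial cofibrations, by right properness. Hence
$$Z_0\cup Z|_{N^\circ}\longrightarrow Z$$
is a trivial cofibration. The section $d$ and the prescribed output agree on the overlap, by the computation rule. Extend their union to a section of the Kan fibration $Z.P\to Z$. This defines the eliminator, with its strict computation rule.

*The morphism.* The assignment $\Xi\mapsto[\Xi]$ is a contextual functor $\mathbf E_0\to\mathcal S/\!/\Delta^0$. Preservation of a logical operation in context $\Gamma$ can be checked on each simplex $(\alpha,a)$ of $|\Gamma|$. There the input becomes a closed input in some $\mathbf E_m$, for which the operation was prescribed to agree. Let $F$ be the composite with $\mathbf E\to\mathbf E_0$. It reflects inhabitation by (R0). ∎

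Identity types in $\mathcal S$ are fibrewise path objects. So a map between types of $\mathcal S$ is an equivalence iff it is a weak homotopy equivalence.

## 5. Proof of Theorem A

We use a version of Quillen's path object argument, with the slice over the interval as the path object. Compare the use of an interval type in [Is].

**Lemma 5.1.** *Restriction to the endpoints, $\mathcal S/\!/\Delta^1\to\mathcal S/\!/\Delta^0\times\mathcal S/\!/\Delta^0$, is a fibration between Σ-injective models.*

*Proof.* We check (K4). Let $X$ be the total space of a telescope over $\Delta^1$, let $Y$ be its part over $\partial\Delta^1$, and let $A$ be a type over $X$.

For a term $a$ of $A$, the telescope $(z:A,\ \mathsf{Id}(a,z))$ is a trivial Kan fibration over $X$. Its sections over $Y$ therefore extend to $X$. An equivalence $A'\to A|_Y$ extends to an equivalence into $A$ by (EE) and (U). ∎

**Proposition 5.2.** *Let $j:\mathbf C\to\mathbf D$ be a map in $\mathrm{Mod}^{\mathrm{inj}}$ that lifts against all fibrations between Σ-injective models. Then $j$ is a weak equivalence.*

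*Proof.* Since $\mathbf C$ is fibrant, $j$ has a retraction $r$.

*Step 1: if $A$ is a type over $\Gamma$ in $\mathbf D$ and $rA$ has a term, then $A$ has a term.*

Apply Proposition 4.4 to $\mathbf E=\mathbf D/\!/\Gamma$, and let $G$ be the composite
$$\mathbf D\longrightarrow\mathbf D/\!/\Gamma\xrightarrow{\ F\ }\mathcal S/\!/\Delta^0.$$
The morphisms $G$ and $Gjr$ agree on $\mathbf C$. Composing $Gj$ with pullback along $\Delta^1\to\Delta^0$ gives a morphism $\mathbf C\to\mathcal S/\!/\Delta^1$. By Lemma 5.1, it extends to $H:\mathbf D\to\mathcal S/\!/\Delta^1$ with endpoints $G$ and $Gjr$.

The Kan fibration $H(\Gamma.A)\to H\Gamma$ has a section over the fibre of $H\Gamma$ at $1$, because $rA$ has a term. The inclusion of that fibre is a trivial cofibration, so the section extends. Restricting to $0$ gives a term of $GA$.

The weakening of $\Gamma$ has a diagonal point in $\mathbf D/\!/\Gamma$. Substituting the image of this point gives a point of $FA$, where $A$ is now regarded as a closed type of $\mathbf D/\!/\Gamma$. Since $F$ reflects inhabitation, $A$ has a term.

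*Step 2: $\operatorname{Ho}j$ is fully faithful.* It is faithful because it has a retraction. Let $f:j\Gamma\to j\Gamma'$. The iterated Σ-type of the identity telescope between $jrf$ and $f$ has a term after applying $r$, by reflexivity. By Step 1, $f$ is homotopic to $jrf$.

*Step 3: $\operatorname{Ho}j$ is essentially surjective.* Let $\mathbf D'\subset\mathbf D$ be the full subcategory of contexts all of whose initial segments lie in the essential image of $\operatorname{Ho}j$.

It is closed under substitution. Indeed, suppose that $\Gamma'$ and $\Gamma.A$ lie in $\mathbf D'$, and let $f:\Gamma'\to\Gamma$. Then $\Gamma'.f^*A$ is a homotopy pullback of $\Gamma'\to\Gamma\leftarrow\Gamma.A$. By Step 2, this cospan is isomorphic in $\operatorname{Ho}\mathbf D$ to the image of a cospan in $\mathbf C$. The two cospans have equivalent homotopy pullbacks, and $j$ preserves homotopy pullbacks.

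It is closed under the type formers, because each $c_\tau$ is an equivalence. So $\mathbf D'$ is a Σ-injective submodel containing the image of $j$. Its inclusion is a fibration, since it is full and closed under equivalence of types. Lifting $j$ against this inclusion shows that $\mathbf D'=\mathbf D$. Now apply (K1). ∎

*Proof of Theorem A.* The category $\mathrm{Mod}$ is locally finitely presentable, and Σ-injectivity is a family of finitary equational implications. So $\mathrm{Mod}^{\mathrm{inj}}$ is reflective and locally finitely presentable [AR, 1.39].

By Lemma 2.1 it contains $I$ and $J$. The small object argument in $\mathrm{Mod}^{\mathrm{inj}}$ gives two weak factorization systems. Their right classes are the trivial fibrations and the fibrations between Σ-injective models. Call their left classes $\mathcal C$ and $\mathcal A$, and write $\mathcal W$ for the weak equivalences.

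By (K2) and Proposition 5.2, $\mathcal A\subset\mathcal C\cap\mathcal W$. Conversely, factor $f\in\mathcal C\cap\mathcal W$ as a map $i\in\mathcal A$ followed by a fibration. That fibration is trivial by (K1) and (K2), so $f$ is a retract of $i$. Hence $\mathcal A=\mathcal C\cap\mathcal W$, and we have a combinatorial model structure. It is right proper because every object is fibrant.

Let $Q\to\mathrm{id}$ be a functorial cofibrant replacement in $\mathrm{Mod}$, by trivial fibrations. By Lemma 2.1, $Q$ lands in $\mathrm{Mod}^{\mathrm{inj}}$. It is inverse to the inclusion up to natural weak equivalence, so the localizations agree.

A cofibrant object of $\mathrm{Mod}$ is clearly cofibrant in the subcategory. Conversely, a cofibrant object $\mathbf C$ of the subcategory is a retract of $Q\mathbf C$. ∎

## 6. Proof of Theorem B

In both examples, an anodyne extension creates a closed term satisfying a judgemental equation that fails for a variable of its type. We first show how such a term yields a new Boolean.

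### 6.1. A criterion

Let $\mathcal E$ be a presheaf topos with a model structure whose cofibrations are the monomorphisms. Call its fibrations *standard*. Let $\Phi:\mathcal E\to\mathrm{sSet}$ be a left Quillen functor with right adjoint $R$, such that $\Phi(*)$ is connected.

Suppose we are given a class of *display maps*, containing the standard fibrations and closed under pullback and composition. Suppose we are also given a class of *elimination maps*, such that:

* **(E1)** Elimination maps are weak equivalences, lift against display maps, and are stable under pullback along display maps.
* **(E2)** The diagonal of each display map $E\to V$ factors as a map $c$ followed by a display map, where every base change of $c$ along a map $V'\to V$ is an elimination map.

The local universes construction of Lumsdaine and Warren [LW] then gives a model, as follows. A type over $X$ is a display map $E\to V$, called its *local universe*, together with a map $X\to V$. Substitution is precomposition.

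Once the local universes in the premises of a rule are fixed, these premises are represented by an object of $\mathcal E$, because $\mathcal E$ is locally cartesian closed. One chooses the conclusion over that object and pulls it back. Every such choice is stable under substitution, and the choices for different local universes are independent.

Unit types have local universe $*\to *$, and Σ-types are given by composition. So $\star$ and $\mathsf{pair}$ are isomorphisms. Identity types come from (E2), and their eliminators from (E1). To get a small model, we take the core and use only a set of local universes, closed under the type formers and containing the finitely many that we name.

Our two models $\mathbf C$ are modifications of this construction. Each has a fully faithful functor to $\mathcal E$ that preserves the terminal object and canonical pullbacks, and sends reflexivity maps to weak equivalences. The display maps that we name are realized by types of $\mathbf C$.

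**Lemma 6.1.** *Let $u,u':W\to Y$ be maps between closed types of such a model $\mathbf C$, with equalizer $F$ in $\mathcal E$. Let $j:\mathbf C\to\mathbf D$ be anodyne, with retractions $r_0$ and $r_1$. Suppose that $w$ is a point of $jW$ with*
$$j(u)\,w=j(u')\,w,$$
*and that $r_0w$ and $r_1w$ lie in different components of $\Phi F$. Then $j$ is not a weak equivalence, and the diagonal of $\mathbf C$ does not factor as a weak equivalence followed by a fibration.*

*Proof.* Consider the simplicial groups representing normalized $n$-cochains and $n$-cocycles with coefficients in $\mathbb Z/2$. The former are contractible Kan complexes. The coboundary maps from $n$-cochains to $(n+1)$-cocycles are surjective homomorphisms, hence Kan fibrations.

Applying $R$ gives fibrant group objects $\mathsf K^n\supset\mathsf Z^n$ and standard fibrations $\delta:\mathsf K^n\to\mathsf Z^{n+1}$ with kernel $\mathsf Z^n$. Maps into $\mathsf K^n$ extend along all monomorphisms. We include the two fibrations for $n=0,1$, and their bases, among the types of $\mathbf C$.

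Let $\mathbf 2=R(\mathbb Z/2)$ be the fibre of $\mathsf K^0\to\mathsf Z^1$ over $0$. By adjunction, its points $0$ and $1$ are distinct in $\operatorname{Ho}\mathcal E$. So they are not propositionally equal in $\mathbf C$.

By hypothesis there is $\theta:F\to\mathbf 2$ with $\theta(r_\epsilon w)=\epsilon$ for $\epsilon=0,1$. Extend it to $h:W\to\mathsf K^0$. The graphs of $u$ and $u'$ in $W\times Y$ intersect in $F$, and $\delta h$ vanishes on $F$. So there is a map $s:W\times Y\to\mathsf K^1$ with
$$s\circ(\mathrm{id},u)=\delta h,\qquad s\circ(\mathrm{id},u')=0.$$
These two composites form a map $\sigma:W\to\mathsf K^1\times_{\mathsf Z^2}\mathsf K^1$. Let $m:\mathsf K^1\times_{\mathsf Z^2}\mathsf K^1\to\mathsf Z^1$ be subtraction. Then $m\sigma=\delta h$, and $m$ vanishes on the diagonal. The maps $h,s,\sigma,m$ are morphisms of $\mathbf C$, and $j$ preserves the product and pullbacks involved.

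Since $j(u)w=j(u')w$, the two components of $j(\sigma)w$ agree. Thus $j(\delta h)w=j(0)$, and $j(h)w$ defines a point $\omega$ of $j\mathbf 2$. It satisfies
$$r_\epsilon\omega=\theta(r_\epsilon w)=\epsilon.$$

If $j$ were a weak equivalence, then $\omega$ would be propositionally equal to some $jb$. Applying $r_0$ and $r_1$ would give $0\sim b\sim1$, a contradiction.

Finally, suppose the diagonal factors as a weak equivalence $c:\mathbf C\to\mathbf P$ followed by a fibration. Since $j$ is anodyne, there is $H:\mathbf D\to\mathbf P$ over $(r_0,r_1)$ with $Hj=c$. Then $H\omega$ is propositionally equal to some $cb$. Projecting gives $0\sim b\sim 1$ again. ∎

### 6.2. The counterexample for Id, 1, Σ

Let $\mathcal E$ be the category of arrows $X=(X_a\to X_b)$ of simplicial sets, with the injective model structure. Put $\Phi X=X_a$.

The display maps are the finite composites of:

1. standard fibrations;
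2. pullbacks of arbitrary maps with levelwise discrete codomain.

In particular, every map to $*$ is a display map. The elimination maps are the weak equivalences that are split monomorphisms.

We check (E1) and (E2). At each level, a map of the first kind is a Kan fibration, and a map of the second kind is a product projection over each component of its base. So pullbacks along display maps are homotopy pullbacks.

Let $i:X'\to X$ be an elimination map with retraction $\rho$.

* It lifts against any standard fibration $p:E\to X$. Its pullback $i^*E\to E$ is a trivial cofibration. Lifting this against $i^*E\to X'$, over $\rho p$, gives a retraction.
* Every map $f$ from $X$ to a discrete object satisfies $f=fi\rho$. So precomposition with $\rho$ solves lifting problems against maps with discrete codomain. Also, a pullback $E\to X$ of such a map satisfies $E\cong\rho^*i^*E$. So the weak equivalence $i^*E\to E$ is split.

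This proves (E1). For (E2), factor the diagonal as a trivial cofibration followed by a standard fibration. The first map is split by a projection. It is a weak equivalence between display maps over $V$, and so it remains one after base change.

**The model.** A type of $\mathbf C$ over $X$ is a pair $A^\alpha$, consisting of a local-universe type $A$ and a subobject $\alpha\subset X$, called its *label*. We also view $\alpha$ as a map to the subobject classifier $\Omega$. Labels do not affect terms or context extension. Give the unit type the label $\top$, and set
$$\Sigma(A^\alpha,B^\beta)=\Sigma(A,B)^{\alpha\vee\forall_A\beta},\qquad
\mathsf{Id}_{A^\alpha}=(\mathsf{Id}_A\times\Omega)^\top,\qquad
\mathsf{refl}_{A^\alpha}(a)=(\mathsf{refl}_A(a),\alpha).$$
Here $\forall_A$ is universal quantification along $X.A\to X$. These operations are stable under substitution.

The map $\Omega\to *$ lifts against all monomorphisms, so it is a trivial fibration. Hence the new reflexivity maps are still elimination maps. Types with a given local universe $E\to V$ are represented by $V\times\Omega$, so eliminators can be chosen as before. Thus $\mathbf C$ is a model.

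**The extension.** Let $\Gamma=(\{0,1\}\to *)$, regarded as a closed type with label $\bot$. All other unspecified labels are $\top$. Define two types over $\Gamma$:

* $O$ is given by the point $0:*\to\Gamma$.
* $S$ has total space $(\Delta^{\{0,2\}}\sqcup\Lambda^2_1\to\Delta^2)$, with the edge over $0$ and the horn over $1$.

The vertices $0$ and $2$ give terms $s_0$ and $s_2$ of $S$. Since $S\to\Gamma$ is a weak equivalence, $\mathsf{Id}_S$ is a standard trivial fibration over $S\times_\Gamma S$. So $s_0$ and $s_2$ are propositionally equal.

Let $j:\mathbf C\to\mathbf D$ freely adjoin a term $x:\Gamma\vdash s(x):S(x)$ and a path from $s_0(x)$ to $s(x)$. This is a pushout of a map in $J$. It has retractions $r_0$ and $r_1$ sending $s$ to $s_0$ and $s_2$, respectively. Put
$$W=S(0)=(\Delta^{\{0,2\}}\to\Delta^2),\qquad F=(\{0,2\}\to\Delta^2)\subset W,\qquad w=s(0).$$
Then $r_0w$ and $r_1w$ give the two points of the discrete set $\Phi F$. It remains to show that $w$ satisfies an equation whose equalizer is $F$.

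**Equations in $\mathbf C$.** Define $\psi\subset W\times\Gamma$ by
$$\psi_a=\big(\Delta^{\{0,2\}}\times\{0\}\big)\sqcup\big(\{0,2\}\times\{1\}\big),\qquad\psi_b=\Delta^2.$$
Then $\forall_\Gamma\psi=F$. Form the unlabelled types $N'=\Sigma(O,\mathbf 1)$ over $\Gamma$ and $N=\Sigma(\Gamma,N')$. The closed type $N$ is a terminal object. We suppress weakenings from now on.

Let $\Theta=(t:W,\ x:\Gamma,\ z:S(x))$. On $\Theta.O^\psi$ we have $x=0$, so $(t,z)$ defines a map $\pi:\Theta.O^\psi\to W\times W$. Let $\mathbf 1^{t=z}$ be the pullback along $\pi$ of the unit type labelled by the diagonal.

We claim that $\forall_O(t=z)\le\psi$ on $\Theta$. Only simplices $(t,1,z)$ at level $a$ need checking. If such a simplex satisfies $\forall_O(t=z)$, then $t$ and $z$ agree at level $b$, where $O$ holds. So $t$ lies in $\Delta^{\{0,2\}}\cap\Lambda^2_1=\{0,2\}$, as required.

We therefore have equalities of types
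$$\Sigma(O^\psi,\mathbf 1^{t=z})=N'^{\,\psi},\qquad\Sigma(O^\psi,\mathbf 1^\top)=N'^{\,\top}\qquad\text{over }\Theta,\tag{2}$$
$$\Sigma(\Gamma,N'^{\,\psi})=N^F,\qquad\Sigma(\Gamma,N'^{\,\top})=N^\top\qquad\text{over }W.\tag{3}$$
The right sides of (2) do not depend on $z$.

**Equations in $\mathbf D$.** We suppress $j$. In context $x:\Gamma$, substitute $t:=w$ and $z:=s(x)$ in (2). After extending this context by $O^\psi[w]$, the projection to $\Gamma$ is constant at $0$, because that holds in $\mathbf C$ before substitution. So in the extended context $s(x)=s(0)=w$ judgementally.

Thus the substituted map $\pi$ factors through the diagonal, and $\mathbf 1^{t=z}$ becomes $\mathbf 1^\top$. By (2), $N'^{\,\psi}[w]=N'^{\,\top}[w]$ over $\Gamma$. By (3), we obtain an equality of closed types
$$N^F[w]=N^\top[w].\tag{4}$$

Let $n$ be the unique point of $N$, and put $Y=(\mathsf{Id}_N(n,n)\times\Omega)^\top$. For every $\alpha\subset W$, the type $\mathsf{Id}_{N^\alpha}$ is the weakening of this one closed type $Y$. The $Y$-component of $\mathsf{refl}_{N^\alpha}$ is the projection $W.N^\alpha\cong W$ followed by
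$$u_\alpha=(\mathsf{refl}_N(n),\alpha):W\to Y.$$

The two sides of (4) have the same reflexivity map, and they are terminal objects of $\mathbf D$. Therefore $u_Fw=u_\top w$. The equalizer of $u_F$ and $u_\top$ in $\mathcal E$ is $F$. Lemma 6.1 proves Theorem B for $\mathrm{Mod}$. ∎

### 6.3. The counterexample with Π-types

Let $\square$ have objects $\{0,1\}^n$. Its maps are those whose coordinates are each either the constant $0$ or a meet of variables, where the empty meet is $1$. Let $\mathcal E$ be the category of presheaves on $\square$, and let $\mathbb I$ be the representable interval.

The category $\square$ has finite products, and the two points of $\mathbb I$ are disjoint. So it is a strict test category [Mal, §1.6], and the projections $X\times\mathbb I\to X$ induce weak equivalences on categories of elements.

By Cisinski's theorem [Ci, 4.2.18 and 4.3.24], $\mathcal E$ has a proper model structure whose cofibrations are the monomorphisms and whose weak equivalences are created by the nerve of the category of elements. Take $\Phi$ to be this nerve functor. It preserves colimits, monomorphisms and weak equivalences, so it is left Quillen.

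**A second model structure on $\mathcal E$.** Call a map a *face* if it is a pullback of $1:*\to\mathbb I$. The faces of $\mathbb I^n$ are $\emptyset$ and the subcubes obtained by setting some coordinates to $1$. Each is classified by a unique map to $\mathbb I$. So being a face can be checked over representables, and faces are closed under composition. Call a map *face-injective* if it has the right lifting property against faces.

We use the partial map classifier factorization (cf. [BG]). For $f:A\to B$, let $Lf$ classify the following data on an object $X$: a map $b:X\to B$, a map $\varphi:X\to\mathbb I$, and a lift $a$ of $b$ to $A$ over the face $\varphi=1$.

The map $A\to Lf$ is a face. The map $Lf\to B$ is face-injective, because faces compose. It is also a weak equivalence: the homotopy
$$(i,(b,\varphi,a))\mapsto(b,\ i\wedge\varphi,\ a|_{i\wedge\varphi=1})$$
contracts $Lf$ onto the section $\varphi=0$. A face-injective map $f$ is a retract of $Lf\to B$, so it is a weak equivalence too.

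Let the elimination maps be the faces that are weak equivalences. Let the display maps be the maps with the right lifting property against them.

Factor any map as a standard trivial cofibration followed by a standard fibration, and apply the factorization above to the first part. The result is an elimination map, followed by a face-injective map, followed by a standard fibration. The retract argument gives two consequences.

* Every display map is a retract, over its codomain, of a face-injective map followed by a standard fibration. So pullback along it preserves weak equivalences.
* A display map $f$ that is a weak equivalence is a retract of $Lf\to B$. So it is face-injective.

Thus the faces, the display maps and the original weak equivalences form a right proper model structure. All objects are cofibrant, and cofibrations are stable under pullback. This gives (E1) and (E2).

It also shows that pullback along a display map is left Quillen. So dependent product along a display map is right Quillen, and the local universes model has Π-types with β and η.

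For function extensionality, note that $\Pi_A$ carries the path object of $B$ to a path object of $\Pi(A,B)$. Lifting gives a map from $\mathsf{Id}_{\Pi(A,B)}$ to this path object that preserves endpoints and reflexivity. It is a weak equivalence between display maps, hence a fibrewise homotopy equivalence. A homotopy inverse gives the extensionality term. The homotopy at reflexivity gives its propositional computation rule. As for the other rules, we make these choices over the objects representing the premises.

**Two eliminators.** For a local universe $E\to V$ that is an isomorphism, choose the factorization in (E2) to be
$$V\xrightarrow{(\mathrm{id},1)}V\times\mathbb I\to V.$$
This is allowed, because the first map is an elimination map and the second is $L(\mathrm{id}_V)\to V$.

Consider instances of Id-elimination over $X$ in which $A$ has such a local universe, the parameter telescope is empty, and the motive has a local universe isomorphic to $\mathbb I\to *$. That isomorphism is unique. These conditions involve only local universes, so we may choose the eliminator separately on these instances.

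The input is then a map $d:X\to\mathbb I$. The output must be a map $X\times\mathbb I\to\mathbb I$ restricting to $d$ at $1$. Define
$$\mathsf J^0(d)(x,i)=d(x),\qquad\mathsf J^1(d)(x,i)=d(x)\wedge i.$$
On all other instances, let $\mathsf J^0$ and $\mathsf J^1$ be the eliminator already chosen. Both are stable under substitution and satisfy the computation rule.

**The model.** Form $\mathbf C$ using formal types as in Lemma 2.1, but with two atoms $\langle A,0\rangle$ and $\langle A,1\rangle$ for each type $A$. Use $\mathsf J^1$ when the motive contains an atom marked $1$, and $\mathsf J^0$ otherwise. This distinction is invariant under substitution. So $\mathbf C$ is an object of $\mathrm{Mod}_\Pi$, and its type formers are injective.

Put
$$Y=\langle\mathbb I,0\rangle,\qquad K=\mathsf{Id}_{\mathbf 1}(\star,\star)\cong\mathbb I,\qquad W=\Pi(K,Y)\cong\mathbb I^{\mathbb I}.$$
Let $u:W\to Y$ be evaluation at $\mathsf{refl}$, and let $u'$ be constant at $1$.

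An element of their equalizer $F$ is a map $t:\mathbb I^n\times\mathbb I\to\mathbb I$ with $t(x,1)=1$. The only such maps are $t=1$ and $t=i$, the last coordinate. Therefore $F\cong *\sqcup *$.

**The extension.** Let $j:\mathbf C\to\mathbf D$ freely adjoin a closed type $B$ with an equivalence $\mathbf 1\simeq B$. This is a pushout of a map in $J$. Let $b:B$ be the image of $\star$.

Apply Id-elimination for $\mathbf 1$ with constant motive $\Sigma(Y,B)$ and constant base case $(1,b)$. This gives a term $p:K\vdash e(p):\Sigma(Y,B)$ with $e(\mathsf{refl})=(1,b)$. Put
$$w=\lambda p.\,\mathsf{fst}(e(p)).$$
The computation rules give $w(\mathsf{refl})=1$, that is, $j(u)w=j(u')w$.

For $\epsilon=0,1$, let $r_\epsilon$ be the retraction sending $B$ to $\langle\mathbf 1,\epsilon\rangle$, with the evident equivalence. Then $r_\epsilon e$ is computed using $\mathsf J^\epsilon$. Hence $r_0w$ is the constant function $1$, and $r_1w$ is the identity of $\mathbb I$. These are the two components of $F$. Lemma 6.1 proves Theorem B for $\mathrm{Mod}_\Pi$. ∎

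Both counterexamples satisfy the η-rules for their unit, Σ- and (where present) Π-types, and the derivations in $\mathbf D$ do not use these rules. So Theorem B holds whether or not they are imposed.
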